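\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Chromatic number of $C_{\geq t}$-free graphs with no large complete subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_{\geq t}$-free} if it has no induced cycle on $t$ or more vertices.
Gy\'arf\'as conjectured in 1985 that the chromatic number of such a graph is bounded in terms of $t$ and its clique number $\omega$.
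Chudnovsky, Scott, and Seymour proved this in 2017, by an argument that yields a bound at least triply exponential in $\omega$.
Polynomial bounds were found later, but in terms of the largest balanced biclique, which can be arbitrarily large even when $\omega=2$.
We return to the clique number and bring the bound down to almost a single exponential: for every $t$ there is a constant $c$ such that every $C_{\geq t}$-free graph $G$ with clique number $\omega$ satisfies $\chi(G)\leq 2^{\omega^{c\log\omega}}$.
\end{abstract}

\section{Introduction}

We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic number, the clique number, and the independence number of a graph $G$.
A hereditary class is \emph{$\chi$-bounded} if the chromatic number of its members is at most some function of their clique number.
Once a class is known to be $\chi$-bounded, one would like to know how fast this function grows.
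There is no general answer, as Bria\'nski, Davies, and Walczak~\cite{BDW} showed that arbitrarily fast growth is possible.

Two basic examples are \emph{$P_t$-free} graphs, which have no induced path on $t$ vertices, and \emph{$C_{\geq t}$-free} graphs, which have no induced cycle on $t$ or more vertices.
Gy\'arf\'as~\cite{Gyarfas} gave a short proof that $P_t$-free graphs satisfy $\chi\leq(t-1)^{\omega-1}$.
The base of this exponential has since been lowered~\cite{GHM,Oum}.
A polynomial bound is now known for $t=5$, due to Nguyen~\cite{Nguyen}, and a quasi-polynomial one for $t=6$, due to Huang, Zhou, and Zhou~\cite{HZZ}.

Cycles have turned out to be much harder.
Gy\'arf\'as~\cite{Gyarfas} conjectured that $C_{\geq t}$-free graphs are $\chi$-bounded, and three decades passed before Chudnovsky, Scott, and Seymour~\cite{CSS} proved it.
They state no explicit bound, but the constants in their proof are at least triply exponential in $\omega$.
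We know of no later improvement for any $t\geq6$.
(For $t=5$, a bound of the form $2^{\Oh(\omega^2)}$, due to Scott and Seymour, is reported in~\cite{Sivaraman}.)

Motivated by the question of whether these classes admit polynomial bounds, Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e, and Walczak~\cite{BBPRTW} changed the parameter.
They proved that a $C_{\geq t}$-free graph with no $K_{\ell,\ell}$ subgraph has degeneracy, and hence chromatic number, polynomial in $\ell$.
This was extended to graphs excluding the induced subdivisions of any fixed graph by Gir\~ao and Hunter~\cite{GH} and by Bourneuf, Buci\'c, Cook, and Davies~\cite{BBCD}.
Such results give no bound in terms of $\omega$, because complete bipartite graphs are $C_{\geq5}$-free.

In this paper we go back to the clique number and remove almost two exponentials from the known bound.
All logarithms are binary.

\begin{theorem}\label{thm:main}
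There is a function $f\colon\N\to\N$ such that every $C_{\geq t}$-free graph with clique number $\omega\geq1$ has chromatic number at most $2^{\omega^{f(t)\log\omega}}$.
\end{theorem}

The bound is exponential in a quasi-polynomial, so it is well below doubly exponential.
It does not settle the question of polynomial bounds.
The proof uses the following auxiliary statement about independent sets, which is the only source of the factor $\log\omega$.

\begin{theorem}\label{thm:alpha}
For all $t\in\N$ and $\epsilon\in(0,1)$ there is a constant $c$ such that every $n$-vertex $C_{\geq t}$-free graph with clique number at most $\omega$, where $\omega\geq1$, has an independent set of size at least $n^{1-\epsilon}/\omega^{c\log\omega}$.
\end{theorem}

We now describe how these results relate to earlier work.

\paragraph{Connection 1: the proof of Chudnovsky, Scott, and Seymour.}
Our starting point is the framework of~\cite{CSS}.
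A \emph{cover} there consists of a clique, its common neighbors, and a set of large chromatic number dominated by those neighbors.
One builds a long sequence of nested covers, and every two of them interact in one of two ways.
We keep this framework, as well as the shape of the cycle found in Step~4 below.

The proof in~\cite{CSS} goes by induction on the size $h$ of the clique.
Obtaining one cover with an $(h+1)$-clique takes many nested covers with $h$-cliques, so the loss in chromatic number is raised to a power at each of up to $\omega$ stages.
We avoid this induction.
Each cover chooses its own clique size, as large as it can afford, and a pigeonhole argument finds many covers with the same size.
The obstacle is that the maximality of an early clique says nothing about the much smaller sets that remain later.
To overcome it, we equip each cover with a weight function that is fixed when the cover is created, and we keep every remaining vertex adjacent to a set of large weight.
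Such weights occur in one cleaning step of~\cite[4.1]{CSS}; here they are maintained through the whole construction and are also used to close the cycle.
Finally, the second kind of interaction requires more than exponentially many covers in~\cite{CSS}.
With Theorem~\ref{thm:alpha}, quasi-polynomially many suffice.

\paragraph{Connection 2: near-linear independent sets.}
Nguyen, Scott, and Seymour~\cite{NSS} proved that graphs with bounded clique number and no induced subdivision of a fixed graph have independent sets of size $n/(\log n)^{\Oh(1)}$.
The exponent of the logarithm grows with $\omega$.
We need a statement that is already useful when $n$ is quasi-polynomial in $\omega$, and Theorem~\ref{thm:alpha} serves this purpose.
Its proof combines the path argument of Gy\'arf\'as~\cite{Gyarfas} with the greedy embedding of Erd\H{o}s and Hajnal~\cite{EH}.

\paragraph{Organization of the paper.}
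Theorem~\ref{thm:alpha} is proved in Section~\ref{sec:alpha}.
Section~\ref{sec:tools} collects tools concerning covers and VC dimension, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:alpha}}\label{sec:alpha}

We may assume throughout the paper that $t\geq5$.
The open and closed neighborhoods of a vertex $v$ are denoted by $N(v)$ and $N[v]$, and $N[Q]=\bigcup_{v\in Q}N[v]$.
Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.
We use the following separator theorem.

\begin{lemma}[\cite{CPPT,GLPPR}]\label{lem:sep}
Every $m$-vertex $C_{\geq t}$-free graph $G$ has a set $Q$ of at most $t$ vertices such that every component of $G-N[Q]$ has at most $3m/4$ vertices.
\end{lemma}

Let $c$ be large in terms of $t$ and $\epsilon$, and put $F(\omega)=\omega^{c\log\omega}$.
Suppose that Theorem~\ref{thm:alpha} fails, and take a counterexample $G$ with $\omega$ smallest and, subject to that, with $n$ smallest.
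Then $\omega\geq2$.
As $\alpha(G)\geq1$, we have $n>F(\omega)\geq\omega^c$.
Since $F(\omega)\geq\omega^cF(\lfloor\omega/2\rfloor)$, the minimality of $\omega$ implies that
\begin{equation}\label{eq:half}
\text{every set of at least $n/\omega^c$ vertices contains a clique of size greater than $\omega/2$.}
\end{equation}

In this section, $\Oh(1)$ denotes a positive quantity bounded in terms of $t$ and $\epsilon$, independently of $c$.
A set is \emph{large} if it has at least $n/\omega^{\Oh(1)}$ vertices.
The claims below turn large sets into large sets, with the new exponent depending on the old one, and the number of times we apply them is bounded in terms of $t$.
Hence all these exponents are at most some constant $c_0(t,\epsilon)$, and we take $c$ sufficiently large compared with $c_0$.
In particular, both $1$ and $n/\omega^c$ are negligible next to the size of a large set.

\begin{claim}\label{cl:non}
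If $X$ is large, then fewer than $n/\omega^c$ vertices $v$ satisfy $|X\setminus N(v)|<|X|/(2\omega)$.
\end{claim}

\begin{proof}
Otherwise, by~\eqref{eq:half}, these vertices contain a clique $Q$ with $\omega/2<|Q|\leq\omega$.
At least half of the vertices of $X$ are adjacent to all of $Q$.
By~\eqref{eq:half}, they contain another clique of size greater than $\omega/2$, so $\omega(G)>\omega$.
\end{proof}

\begin{claim}\label{cl:edges}
If $X$ is large, then at least half of its vertices have a large set of neighbors in $X$.
\end{claim}

\begin{proof}
Let $|X|=\delta n$ and $s=n(\delta/4)^{1/\epsilon}$, so that $n/\omega^{\Oh(1)}\leq s<n$.
Let $X'$ consist of the vertices $v\in X$ with $|N[v]\cap X|\leq s/(8t)$.
It suffices to show that $|X'|<|X|/2$, so suppose otherwise.

Start with $G[X']$.
While some component has $m>s$ vertices, apply Lemma~\ref{lem:sep} to it.
This deletes at most $s/8$ vertices, and we charge $s/(8m)$ to each vertex of the component.
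The sizes of the successive components containing a given vertex drop by a factor of at least $4/3$, so its total charge is at most $\frac18\sum_{k\geq0}(3/4)^k=\frac12$.
Thus at least $\delta n/4$ vertices survive, and they lie in components of size at most $s$.
By the minimality of $n$, such a component with $m$ vertices has an independent set of size at least $ms^{-\epsilon}/F(\omega)$.
Summing up, we get $\alpha(G)\geq(\delta n/4)s^{-\epsilon}/F(\omega)=n^{1-\epsilon}/F(\omega)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:sparse}
Any two large sets $W$ and $B$ contain disjoint large subsets $W'\subseteq W$ and $B'\subseteq B$ such that each vertex of $W'$ has at most $|B'|/(4\omega)$ neighbors in $B'$.
\end{claim}

\begin{proof}
Take pairwise disjoint large sets $V_1,\ldots,V_{2t}$, with $V_i\subseteq W$ for odd $i$ and $V_i\subseteq B$ for even $i$.
Indices are taken modulo $2t$.
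We try to choose vertices $u_i\in V_i$ one at a time, treating all odd indices first.
When $u_i$ is chosen, each untreated set $V_j$ is replaced by $V_j\cap N(u_i)$ if $j=i\pm1$, and by $V_j\setminus N(u_i)$ otherwise.
We require each set to keep at least a $1/(4\omega)$ fraction of its vertices, so all the sets stay large.

The process must get stuck, as otherwise $u_1,\ldots,u_{2t}$ form an induced cycle.
Suppose it gets stuck at $i$.
By Claim~\ref{cl:non}, the requirements on non-neighbors rule out less than a third of $V_i$.
Requirements on neighbors arise only for odd $i$.
Hence $i$ is odd, and for some $j\in\{i-1,i+1\}$ at least a third of the vertices of $V_i$ have fewer than $|V_j|/(4\omega)$ neighbors in $V_j$.
Let $W'$ consist of these vertices and let $B'=V_j$.
\end{proof}

For $\gamma>0$, call a set $X$ a \emph{$\gamma$-expander} if for every $A\subseteq X$ there are at least $\gamma|A||X\setminus A|$ edges between $A$ and $X\setminus A$.
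Such a set induces a connected graph.

\begin{claim}\label{cl:exp}
Let $T\subseteq U$ with $T$ large.
There are $\gamma'\geq\omega^{-\Oh(1)}$ and $m\geq n/\omega^{\Oh(1)}$ such that for every $\gamma\in(0,\gamma']$, the set $U$ contains a $\gamma$-expander $X$ with $|X\cap T|\geq m$ and with at most $\gamma n^2$ edges between $X$ and $U\setminus X$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:edges}, the graph $G[T]$ has $e\geq n^2/\omega^{\Oh(1)}$ edges.
Put $\gamma'=e/(2n^2)$ and $m=e/n$.
Start with the trivial partition of $U$, and whenever a part is not a $\gamma$-expander, split it along a cut that witnesses this.
Every pair of vertices is separated at most once, so in the end at most $\gamma n^2\leq e/2$ edges join different parts.
Hence some vertex of $T$ has at least $e/n$ neighbors in $T$ within its own part, and we let $X$ be this part.
\end{proof}

We now construct a long induced cycle.
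Claim~\ref{cl:exp}, applied to $T=U=V(G)$, gives a large $\gamma_0$-expander $X_0$ with $\gamma_0\geq\omega^{-\Oh(1)}$.
By Claims~\ref{cl:non} and~\ref{cl:edges}, there is $w_0\in X_0$ such that $X_0\cap N(w_0)$ and $X_0\setminus N[w_0]$ are both large.
By expansion, at least $n^2/\omega^{\Oh(1)}$ edges run between these two sets, so a maximal matching between them has at least $n/\omega^{\Oh(1)}$ edges.
Let $T_0$ be the set of its ends outside $N[w_0]$.
For $v\in T_0$, let $b(v)\in N(w_0)$ be the vertex matched with $v$.

For $i=0,\ldots,t$ we find an induced path $w_0,\ldots,w_i$ and sets $T_i\subseteq X_i\cap T_0$ and $X_i$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $X_i$ is a $\gamma_i$-expander for some $\gamma_i\geq\omega^{-\Oh(1)}$, and it is anticomplete to $\{w_0,\ldots,w_{i-1}\}$;
\item the sets $X_i\cap N(w_i)$ and $T_i$ are large, and $T_i\cap N[w_i]=\emptyset$;
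\item for each $v\in T_i$, the vertex $b(v)$ is distinct from and non-adjacent to $w_1,\ldots,w_i$.
\end{enumerate}
This has been done for $i=0$.
Suppose it has been done for some $i<t$, and put $A=X_i\cap N(w_i)$ and $U=X_i\setminus N[w_i]$.
Let $\gamma'$ and $m$ be given by Claim~\ref{cl:exp} for $T_i\subseteq U$.
Set $\gamma_{i+1}=\min\{\gamma',\gamma_im|A|/(2n^2)\}$, and let $X_{i+1}\subseteq U$ be the resulting $\gamma_{i+1}$-expander.
By~(a), at least $\gamma_im|A|$ edges join $X_{i+1}$ to the rest of $X_i$.
At most $\gamma_im|A|/2$ of them end in $U$, and the others end in $A$.
Therefore $A$ has a large subset $W$ whose every vertex has a large set of neighbors in $X_{i+1}$.

Apply Claim~\ref{cl:sparse} to $W$ and $B=b(T_i\cap X_{i+1})$, obtaining $W'$ and $B'$.
Put $T'=b^{-1}(B')$.
By Claim~\ref{cl:non}, some $w_{i+1}\in W'$ has at least $|T'|/(2\omega)$ non-neighbors $v\in T'$.
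For at most $|T'|/(4\omega)$ of them, $b(v)$ is adjacent to $w_{i+1}$.
The remaining ones form a large set $T_{i+1}$, and (a)--(c) hold for $i+1$.

Finally, take any $v\in T_t$.
As $G[X_t]$ is connected, there is an induced path from $w_t$ to $b(v)$ with interior in $X_t$.
By (a) and~(c), together with $b(v),w_0,w_1,\ldots,w_t$ it forms an induced cycle on more than $t$ vertices.
This contradiction proves Theorem~\ref{thm:alpha}.\qed

\section{Auxiliary tools needed in the proof of Theorem~\ref{thm:main}}\label{sec:tools}

\subsection{Basic notions}

In this section and the next, we fix $\omega\geq2$, a $C_{\geq t}$-free graph $G$ with clique number at most $\omega$, and an integer $\kappa\geq1$ such that
\[\chi(N[v])\leq\kappa\qquad\text{for every }v\in V(G).\]
Here $\chi(X)$ abbreviates $\chi(G[X])$.
For a set $D$ and a non-empty clique $X\subseteq D$, we follow~\cite{CSS} and write $N^1_D(X)$ for the set of vertices of $D\setminus X$ that are complete to $X$.
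We write $N^2_D(X)$ for the set of vertices of $D\setminus N[X]$ with a neighbor in $N^1_D(X)$.

We use Ramsey's theorem in the form of Erd\H{o}s and Szekeres~\cite{ES}: a graph with clique number at most $k$ and with at least $\binom{k+s-1}{k}$ vertices has an independent set of size $s$.
Note that $\binom{k+s-1}{k}\leq\min\{s^k,(k+1)^{s-1}\}$.

\subsection{Covers}

A \emph{cover} is a triple $(R,Y,C)$ of pairwise disjoint sets of vertices such that
\begin{itemize}[nosep]
\item $G[R]$ is non-empty and connected, and $R$ is anticomplete to $C$;
\item every vertex of $Y$ has a neighbor in $R$, and every vertex of $C$ has a neighbor in $Y$.
\end{itemize}
The \emph{weight} of a set $S\subseteq Y$ is
\[\mu(S)=\chi(\{u\in C\colon u\text{ has a neighbor in }S\}).\]
The function $\mu$ is monotone and subadditive, and sets of positive weight are non-empty.
The next lemma says that most vertices of $C$ have a neighborhood of large weight.
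Its proof is that of~\cite[5.1]{CSS}.

\begin{lemma}\label{lem:heavy}
Let $(R,Y,C)$ be a cover and let $\tau\geq0$.
Then the set of vertices $v\in C$ with $\mu(Y\cap N(v))\leq\tau$ has chromatic number at most $t(\kappa+\tau)$.
\end{lemma}

\begin{proof}
Suppose not.
Then this set contains a connected set $C_0$ with $\chi(C_0)>t(\kappa+\tau)$.
Pick $v_0\in Y$ with a neighbor in $C_0$.
For $i=0,\ldots,t-1$, let $C_{i+1}$ be a component of $C_i\setminus N(v_i)$ with the largest chromatic number, and pick $v_{i+1}\in C_i\cap N(v_i)$ with a neighbor in $C_{i+1}$.
Such a vertex exists because $C_i$ is connected and contains a neighbor of $v_i$.
Then $v_0,\ldots,v_t$ is an induced path, only its last vertex has neighbors in $C_t$, and $\chi(C_t)>t\tau$.

Each of the sets $Y\cap N(v_1),\ldots,Y\cap N(v_t)$ has weight at most $\tau$, so some $u\in C_t$ has no neighbor in any of them.
Let $y\in Y$ be a neighbor of $u$.
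Then $y\neq v_0$, and $y$ is adjacent to none of $v_1,\ldots,v_t$.
Join $v_t$ to $y$ by an induced path with interior in $C_t$.
Join $y$ to $v_0$ by an edge if they are adjacent, and by an induced path with interior in $R$ otherwise.
This gives an induced cycle on more than $t$ vertices, a contradiction.
\end{proof}

\begin{corollary}\label{cor:control}
Every set $D$ with $\chi(D)\geq8t\kappa$ contains a vertex $v$ with $\chi(N^2_D(\{v\}))\geq\chi(D)/(8t)$.
\end{corollary}

\begin{proof}
Let $L_0,L_1,\ldots$ be the layers of a breadth-first search in a component of $G[D]$ with the largest chromatic number.
Some layer $L_k$ satisfies $\chi(L_k)\geq\chi(D)/2>\kappa$, and hence $k\geq2$.
Apply Lemma~\ref{lem:heavy} to the cover $(L_0\cup\dots\cup L_{k-2},L_{k-1},L_k)$ with $\tau=\chi(D)/(4t)$.
As $t(\kappa+\tau)<\chi(D)/2$, some $v\in L_k$ has $\mu(L_{k-1}\cap N(v))>\tau$.
The vertices counted by this weight lie in $N[v]\cup N^2_D(\{v\})$, so $\chi(N^2_D(\{v\}))>\tau-\kappa\geq\chi(D)/(8t)$.
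\end{proof}

\subsection{VC dimension and its consequences}

A family of sets \emph{shatters} a set $S$ if its members have all $2^{|S|}$ possible intersections with $S$.
Its \emph{VC dimension} is the largest size of a shattered set.
By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of more than $\sum_{i<q}\binom{d}{i}$ subsets of a $d$-element set shatters a set of size $q$.
Put
\[q=(\omega+1)^t\qquad\text{and}\qquad d=(4\omega q)^2.\]

\begin{lemma}\label{lem:vc}
The family $\{N[v]\colon v\in V(G)\}$ has VC dimension less than $d$.
\end{lemma}

\begin{proof}
Suppose that it shatters a set $S$ of size $d$.
Then at least $2^d-d\geq2^{d-1}$ vertices outside $S$ have pairwise distinct neighborhoods in $S$.
Writing $r=4\omega q$, we have $(d^q+1)^\omega\leq d^{2q\omega}=r^r\leq2^{d-1}$.
So these vertices contain an independent set $I$ of size greater than $d^q$.
By the Sauer--Shelah lemma, the neighborhoods of the vertices of $I$ shatter a subset of $S$ of size $q$.
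This subset contains an independent set $\{s_1,\ldots,s_t\}$.
For each $i$, choose a vertex of $I$ whose neighbors among $s_1,\ldots,s_t$ are exactly $s_i$ and $s_{i+1}$, with indices modulo $t$.
We obtain an induced cycle on $2t$ vertices, a contradiction.
\end{proof}

A \emph{fractional matching} of a finite family of non-empty sets assigns non-negative numbers to the sets so that, for each element, the numbers of the sets containing it add up to at most $1$.
Its \emph{value} is the sum of all the numbers.
The following is a standard consequence of the $\epsilon$-net theorem and linear programming duality.

\begin{theorem}[\cite{HW,KPW}]\label{thm:net}
There is an absolute constant $c_*$ with the following property.
If a non-empty finite family of non-empty sets has VC dimension at most $d\geq1$, and $\nu$ is the largest value of its fractional matching, then some set of at most $c_*d\nu^2$ elements meets every member of the family.
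\end{theorem}

\begin{corollary}\label{cor:spread}
Let $P\geq1$ and let $D$ be a set with $\chi(D)>c_*dP^2\kappa$.
Then there is a probability distribution on $D$ under which $N[u]$ has probability at most $1/P$ for every $u\in V(G)$.
\end{corollary}

\begin{proof}
Consider the family $\{N[v]\colon v\in D\}$.
If a set $Q$ meets all its members, then $D\subseteq N[Q]$, so $|Q|\geq\chi(D)/\kappa>c_*dP^2$.
By Lemma~\ref{lem:vc} and Theorem~\ref{thm:net}, the family has a fractional matching of value greater than $P$.
Dividing it by its value gives the required distribution.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $c$ be given by Theorem~\ref{thm:alpha} for $t$ and $\epsilon=1/(4(t+2))$, and put $F=\lceil\omega^{c\log\omega}\rceil$.
We use the following constants:
\begin{align*}
M&=(2F)^4\omega^{2t}, & T&=M^{t+1}, & P&=2T^2(M+1), & K&=\omega M^t,\\
\lambda&=4t\omega, & L&=\lambda^{K+1}, & B&=\max\{L\omega,\,c_*dP^2+1\}.
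\end{align*}
We will show that
\begin{equation}\label{eq:goal}
\chi(G)<L^{\omega K}B\kappa.
\end{equation}

This implies Theorem~\ref{thm:main}.
Indeed, for fixed $t$ we have $K\leq\omega^{\Oh(\log\omega)}$, and hence $L^{\omega K}B\leq2^{\omega^{c'\log\omega}}$ for some $c'$ depending only on $t$.
Let $g(\omega)$ be the supremum of the chromatic numbers of $C_{\geq t}$-free graphs with clique number at most $\omega$.
Then $g(1)=1$, and inductively we may take $\kappa=2g(\omega-1)$.
So~\eqref{eq:goal} gives $g(\omega)\leq2^{1+\omega^{c'\log\omega}}g(\omega-1)$, and therefore $g(\omega)\leq2^{\omega(1+\omega^{c'\log\omega})}$.

Suppose from now on that~\eqref{eq:goal} fails.
The proof has five steps.
Steps~1 and~2 together form one round, which creates a new cover and relates it to the earlier ones; we perform $K$ rounds.
In Step~3 we select covers whose pairs all behave alike.
Steps~4 and~5 find a long induced cycle in each of the two possible cases.

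Let $D_0=V(G)$.
Round $j$ produces a cover $(X_j,Y_j,C_j)$ inside $D_{j-1}$ with weight function $\mu_j$, a number $\theta_j$, a set $D_j\subseteq C_j$, and a set $Y_i^j\subseteq Y_i$ for each $i\leq j$.
These satisfy:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:size} $\chi(D_j)\geq\chi(G)/L^{\omega j}$;
\item\label{p:weight} $\mu_i(Y_i^j\cap N(v))\geq\lambda^{-j}\theta_i$ for all $i\leq j$ and all $v\in D_j$.
\end{enumerate}
Note that $\mu_i$ always refers to the original set $C_i$.
Thus a round may shrink the set $D_{j-1}$ by a factor of $L^\omega$, while the weights in~\ref{p:weight} drop only by a factor of $\lambda$.

\paragraph{Step 1: creating a cover.}
Let $1\leq j\leq K$ and write $D=D_{j-1}$.
By~\ref{p:size}, we have $\chi(D)\geq L^\omega B\kappa$.
Let $h_j$ be the largest integer $h\geq1$ for which some clique $X\subseteq D$ of size $h$ satisfies
\[\chi(N^2_D(X))\geq\chi(D)/L^h.\]
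By Corollary~\ref{cor:control}, $h=1$ qualifies.
Also $h_j\leq\omega-1$, since $N^1_D(X)$ has to be non-empty.
Let $X_j$ be such a clique of size $h_j$, and put
\[Y_j=N^1_D(X_j),\qquad C_j=N^2_D(X_j),\qquad\theta_j=\chi(D)/L^{h_j}.\]
Then $(X_j,Y_j,C_j)$ is a cover, and $\chi(C_j)\geq\theta_j\geq L\omega\kappa$.

Let $X\subseteq D$ be any clique of size $h_j+1$.
A vertex of $C_j$ with a neighbor in $N^1_D(X)$ lies in $N[X]$ or in $N^2_D(X)$.
These two sets have chromatic number at most $\omega\kappa\leq\theta_j/L$ and, by the maximality of $h_j$, less than $\theta_j/L$, respectively.
Hence
\begin{equation}\label{eq:max}
\mu_j(\{y\in Y_j\colon y\text{ is complete to }X\})\leq2\theta_j/L\qquad\text{for every clique }X\subseteq D_{j-1}\text{ of size }h_j+1.
\end{equation}

Let $C_j'$ consist of the vertices $v\in C_j$ with $\mu_j(Y_j\cap N(v))>\theta_j/(4t)$.
By Lemma~\ref{lem:heavy}, we have $\chi(C_j\setminus C_j')\leq t\kappa+\theta_j/4\leq\theta_j/2$, so $\chi(C_j')\geq\theta_j/2$.
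Put $Y_j^j=Y_j$.
As $\lambda\geq4t$, property~\ref{p:weight} will hold for $i=j$ whenever $D_j\subseteq C_j'$.

\paragraph{Step 2: updating the earlier covers.}
For each $i<j$, we give every $v\in C_j'$ an \emph{$i$-label} from $X_j\cup\{*\}$.
If there is $x\in X_j$ with
\[\mu_i\bigl((Y_i^{j-1}\cap N(v))\setminus N(x)\bigr)\geq\lambda^{-j}\theta_i,\]
then the label is one such $x$.
Otherwise the label is $*$.
There are at most $\omega^K\leq L/2$ possible sequences of labels.
So there is a set $D_j\subseteq C_j'$ whose vertices all have the same sequence, with
\[\chi(D_j)\geq\theta_j/L\geq\chi(D_{j-1})/L^\omega.\]
This gives~\ref{p:size}.
For each $i<j$ we now have one of two cases.

If the common $i$-label is a vertex, we denote it by $x_{ij}$ and call the pair $(i,j)$ \emph{separated}.
We put $Y_i^j=Y_i^{j-1}\setminus N(x_{ij})$, and~\ref{p:weight} holds by the definition of the label.

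If the common $i$-label is $*$, we call the pair $(i,j)$ \emph{joined}.
We let $Y_i^j$ be the set of vertices of $Y_i^{j-1}$ that are complete to $X_j$, and we put $Z_{ij}=Y_i^{j-1}\setminus Y_i^j$.
Summing over $x\in X_j$, we get
\begin{equation}\label{eq:dead}
\mu_i(Z_{ij}\cap N(v))\leq\omega\lambda^{-j}\theta_i\qquad\text{for every }v\in D_j.
\end{equation}
Together with~\ref{p:weight} for round $j-1$, this yields $\mu_i(Y_i^j\cap N(v))\geq(\lambda-\omega)\lambda^{-j}\theta_i\geq\lambda^{-j}\theta_i$.
So~\ref{p:weight} holds again, and round $j$ is complete.

\paragraph{Step 3: selecting covers.}
After $K$ rounds we have $\chi(D_K)\geq B\kappa$.
For $i<j$, the sets $X_j$, $Y_j$, and $D_K$ are contained in $D_i\subseteq C_i$.
In particular, they are disjoint from $Y_i$ and anticomplete to $X_i$.

The numbers $h_1,\ldots,h_K$ take fewer than $\omega$ values, so some $M^t$ of them are equal.
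By Ramsey's theorem, among the corresponding indices there are either $t+1$ that are pairwise joined or $M$ that are pairwise separated.
It remains to exclude both outcomes.

\paragraph{Step 4: joined covers.}

\begin{claim}
There are no pairwise joined indices $i_0<i_1<\dots<i_t$ with $h_{i_0}=\dots=h_{i_t}$.
\end{claim}

\begin{proof}
Suppose there are.
Pick any $v\in D_K$ and a neighbor $z_t\in Y_{i_t}$ of $v$.
For $k=t-1,\ldots,0$ we choose $z_k\in Y_{i_k}$ so that $z_k,z_{k+1},\ldots,z_t,v$ is an induced path.

Write $i=i_k$ and $j=i_{k+1}$.
As $z_{k+1}\in Y_j\subseteq D_{j-1}$, property~\ref{p:weight} shows that the set $S=Y_i^{j-1}\cap N(z_{k+1})$ satisfies $\mu_i(S)\geq\lambda\cdot\lambda^{-j}\theta_i$.
The set $X_j\cup\{z_{k+1}\}$ is a clique of size $h_i+1$ in $D_{i-1}$.
So by~\eqref{eq:max}, the vertices of $S$ that are complete to $X_j$ have weight at most $2\theta_i/L\leq\lambda^{-j}\theta_i$.
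All other vertices of $S$ belong to $Z_{ij}$.
The vertices $z_{k+2},\ldots,z_t,v$ lie in $D_j$, and there are at most $t$ of them.
By~\eqref{eq:dead}, their neighbors in $Z_{ij}$ have weight at most $t\omega\lambda^{-j}\theta_i$.
Since $1+t\omega<\lambda$, some vertex of $S$ is adjacent to none of $z_{k+2},\ldots,z_t,v$, and we take it as $z_k$.

To close the cycle, write $i=i_0$ and $S=Y_i^K\cap N(v)$.
By~\ref{p:weight}, we have $\mu_i(S)\geq\lambda^{-K}\theta_i$.
Let $1\leq k\leq t$.
The pair $(i,i_k)$ is joined, so a vertex of $S$ adjacent to $z_k$ is complete to the clique $X_{i_k}\cup\{z_k\}$.
By~\eqref{eq:max}, such vertices have weight at most $2\theta_i/L=2\lambda^{-K-1}\theta_i$.
Since $2t<\lambda$, some $y\in S$ is adjacent to none of $z_1,\ldots,z_t$.
Also $y\neq z_0$, because $z_0$ is not adjacent to $v$.

If $y$ is adjacent to $z_0$, then $z_0,\ldots,z_t,v,y$ is an induced cycle.
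Otherwise we add any vertex of $X_i$, which is adjacent to $y$ and $z_0$ and to no other vertex of this path.
In both cases we get an induced cycle on more than $t$ vertices, a contradiction.
\end{proof}

\paragraph{Step 5: separated covers.}

\begin{claim}
There is no set $J$ of $M$ pairwise separated indices.
\end{claim}

\begin{proof}
Suppose there is.
Call indices $j_1<\dots<j_t$ in $J$ \emph{uniform} if there are vertices $x_k\in X_{j_k}$ such that $x_k$ has no neighbor in $Y_{j_l}^K$ whenever $l\neq k$.
For $l>k$ this condition holds automatically.

Every set of at least $\omega^t$ indices from $J$ contains $t$ uniform ones.
To see this, take its largest index $j$ and classify the other indices $i$ by the vertex $x_{ij}\in X_j$.
Keep the largest class, let the vertex defining it be the one selected in $X_j$, and repeat within this class.
As $|X_j|\leq\omega-1$, a set of size at least $\omega^k$ leaves a class of size at least $(\omega^k-1)/(\omega-1)\geq\omega^{k-1}$, so $t$ repetitions are possible.

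By~\ref{p:weight}, for all $j\in J$ and $v\in D_K$ we can fix a neighbor $\pi_j(v)\in Y_j^K$ of $v$.
Since $\chi(D_K)>c_*dP^2\kappa$, Corollary~\ref{cor:spread} gives a distribution on $D_K$ under which each closed neighborhood has probability at most $1/P$.
Sample $v_1,\ldots,v_T$ independently from it.
For $a\neq b$, the probability that
\[v_b\in N[v_a]\cup\bigcup_{j\in J}N[\pi_j(v_a)]\]
is at most $(M+1)/P<1/T^2$.
Fix an outcome in which none of these events occurs.
Then $v_1,\ldots,v_T$ are distinct and pairwise non-adjacent, and $\pi_j(v_a)$ is adjacent to $v_b$ only for $b=a$.
In particular, the $MT=M^{t+2}$ vertices $\pi_j(v_a)$ are distinct.

By Theorem~\ref{thm:alpha} and the choice of $\epsilon$ and $M$, these vertices contain an independent set $I$ with
\[|I|\geq MT\cdot M^{-1/4}/F\geq2T\sqrt M.\]
For each $a\in\{1,\ldots,T\}$, let $J_a=\{j\in J\colon\pi_j(v_a)\in I\}$.
The sets $J_a$ of size less than $\sqrt M$ account for at most $T\sqrt M$ vertices of $I$, and every $J_a$ has size at most $M$.
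Hence $|J_a|\geq\sqrt M\geq\omega^t$ for at least $T/\sqrt M=M^t\sqrt M$ values of $a$.
Each of these sets contains $t$ uniform indices, and there are at most $M^t$ ways to choose $t$ indices.
So the same uniform indices $j_1<\dots<j_t$ belong to $J_a$ for at least $\sqrt M\geq t$ values of $a$, say for $a=1,\ldots,t$.

Let $x_1,\ldots,x_t$ witness their uniformity.
The set $\{x_1,\ldots,x_t,v_1,\ldots,v_t\}$ is independent, and so is the set of the $t^2$ vertices $\pi_{j_k}(v_a)$ with $1\leq k,a\leq t$.
The neighbors of $\pi_{j_k}(v_a)$ in the first set are exactly $x_k$ and $v_a$.
Thus the two sets induce the $1$-subdivision of $K_{t,t}$, which contains an induced cycle on $4t$ vertices.
This is a contradiction.
\end{proof}

Both outcomes of Step~3 are impossible.
This proves~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Our bound is exponential in a polynomial of the number $K$ of covers, and $K$ is quasi-polynomial only because of Theorem~\ref{thm:alpha}.
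We do not know whether the factor $\log\omega$ can be removed from Theorem~\ref{thm:main}.
The method cannot go below a single exponential, as the pigeonhole argument in Step~3 needs about $\omega$ covers and each of them costs at least a constant factor.
Nevertheless, we expect the truth to be much smaller.

\begin{conjecture}
There is a function $f\colon\N\to\N$ such that every $C_{\geq t}$-free graph with clique number $\omega\geq1$ has chromatic number at most $\omega^{f(t)\log\omega}$.
\end{conjecture}

It would also be interesting to treat graphs with no odd induced cycle of length at least five, where the bound of Scott and Seymour~\cite{SS} is doubly exponential.
Steps~1--4 use the absence of long induced cycles only through Lemma~\ref{lem:heavy} and the cycle built in Step~4.
The main obstacle we see is to find a version of Lemma~\ref{lem:heavy} that controls the parity of the cycle and is still linear in $\kappa+\tau$.

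\end{document}
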